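\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\renewcommand{\AA}{{\mathbb A}}
\def\Gm{{\mathbb G_{\mathrm m}}}
\def\fL{{\mathfrak L}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fn{{\mathfrak n}}
\def\fz{{\mathfrak z}}
\def\fe{{\mathfrak e}}
\def\bA{{\mathbf A}}
\def\cO{{\mathcal O}}
\def\cY{{\mathcal Y}}
\def\cX{{\mathcal X}}
\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}
\def\cA{{\mathcal A}}
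\def\sM{{\mathsf M}}
\def\sL{{\mathsf L}}
\def\sN{{\mathsf N}}
\def\sT{{\mathsf T}}
\def\Db{{\mathrm D^b}}
\def\LG{{\mathrm{LG}}}
\def\OG{{\mathrm{OG}}}
\def\IG{{\mathrm{IG}}}
\def\git{/\!\!/}

\begin{document}

\title{Hyperplane sections away from polar discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral Chow motive of every smooth hyperplane section
of \(\LG(4,8)\), \(G(4,8)\), \(G(3,9)\) and of the spinor variety
\(\OG_+(8,16)\). Up to Lefschetz motives, it is a twist of the motive of
an explicit curve, of genus \(3\), \(3\), \(2\) and \(4\) respectively.
The intermediate Jacobian of the section is the Jacobian of this curve,
and the two derived categories agree after adding exceptional objects.
The argument applies to the stable gradings of all simply laced simple
Lie algebras: along a Kostant section, a hyperplane section of a closed
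orbit of minimal nilpotent elements splits into affine spaces and at most
one Milnor fibre of a simple singularity. As applications, we compute all
the Chow groups of these Fano manifolds and the degrees of their period
maps.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is \(\CC\). Let
\(\fL=\bigoplus_{a\in\ZZ/m\ZZ}\fL_a\) be a cyclic grading of a simple Lie
algebra. The connected group \(G\) with Lie algebra \(\fg=\fL_0\) acts on
\(V=\fL_1\). By Vinberg's theory \cite{Vi}, the quotient \(V\git G\) is
the orbit space \(\fh/W\) of a complex reflection group. The branch
divisor of \(\fh\to\fh/W\) pulls back to a hypersurface
\(D=\{\Delta=0\}\) of \(V\), the \emph{polar discriminant}. Benedetti,
Faenzi and Marchesi \cite{BFM} proved that \(D\) is a free divisor when
the grading is stable and \(G\) is semisimple. Their main examples are
the five gradings of Table~\ref{table}. For each of them, \(D\) is the
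cone over the projective dual of the closed orbit \(X\subset\PP(V^\vee)\);
see \cite{BM} and Proposition~\ref{prop-exceptional}. Thus
\(V\setminus D\) parametrizes the smooth hyperplane sections
\[
X_v=X\cap v^\perp .
\]

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c|c|c|c}
\fL&m&X&\iota&\deg\Delta&F_0(x,y)&\text{type}&g\\ \hline
\fe_6&2&\LG(4,8)&5&72&y^3+x^4&E_6&3\\
\fe_7&2&G(4,8)&8&126&y^3+x^3y&E_7&3\\
\fe_8&2&\OG_+(8,16)&14&240&y^3+x^5&E_8&4\\
\fe_8&3&G(3,9)&9&120&y^2+x^5&A_4&2\\
\fe_8&5&G(2,5)\times\PP^4&5&60&y^2+x^3&A_2&1
\end{array}
\]
\caption{Five stable gradings. In each row,
\(\omega_X^{-1}=\cO_X(\iota)\) and \(\dim X=2\iota\).}
\label{table}
\end{table}

The same open sets are known to parametrize curves of small genus. These
curves were found by means of degeneracy loci \cite{GSW,RS,BBFM} and of
subregular slices \cite{Th,LR}, two constructions in which \(X_v\) plays
no part. On the other hand, Manivel observed that the off-diagonal Hodge
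number of \(X_v\) equals the genus of the curve; see the introduction of
\cite{GLLX}. This recalls Reid's theorem \cite{Re}, by which the
intermediate Jacobian of an odd-dimensional intersection of two quadrics
is the Jacobian of a hyperelliptic curve. For \(G(3,9)\), the Hodge
numbers and Chow groups of \(X_v\) were studied in \cite{BeFM,La1}. The
last row of the table is covered by homological projective duality for
\(G(2,5)\), see \cite{Ku1}. For the first three rows, we know of no
earlier geometric relation between \(X_v\) and the curve.

Our aim is to find the curve inside \(X_v\), by one argument for all
gradings, and to show that it controls the algebraic cycles of \(X_v\).

Let \(F_0\) be the polynomial in Table~\ref{table}. We will identify
\(V\git G\) with the base of the semiuniversal deformation of the plane
curve \(F_0=0\). A vector \(v\in V\setminus D\) then gives a smooth affine
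curve, whose smooth completion \(C_v\) has the genus \(g\) listed in the
table. It is the curve of \cite{Th,LR}; see Remark~\ref{rmk-same-curve}.
We write \(\sM(Y)\) for the Chow motive of \(Y\) with integer
coefficients and \(\sL\) for the Lefschetz motive, so that
\(\sM(C_v)=\mathsf 1\oplus\sM^1(C_v)\oplus\sL\). Our main result is the
following.

\begin{theorem}\label{main-motive}
Let \(X\) be as in Table~\ref{table}, put \(k=\iota-1\), and let \(X_v\)
be any smooth hyperplane section. There is an isomorphism of integral
Chow motives
\begin{equation}\label{eq-motive}
\sM(X_v)\simeq\bigl(\sM^1(C_v)\otimes\sL^k\bigr)\oplus
\bigoplus_{i=0}^{k}\bigl(\sL^i\oplus\sL^{2k+1-i}\bigr)^{\oplus b_{2i}(X)}.
\end{equation}
The intermediate Jacobian \(J(X_v)\) is isomorphic to \(J(C_v)\) as a
principally polarized abelian variety.
\end{theorem}

In particular, the integral Hodge conjecture holds for \(X_v\), and the
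homologically trivial cycles on \(X_v\), modulo rational equivalence, form
the group \(J(C_v)\). The most remarkable case is the third one, where a
Fano manifold of dimension \(27\) is governed by a curve of genus \(4\).

Theorem~\ref{main-motive} comes from a decomposition of the variety
itself, which is not limited to the exceptional Lie algebras; see
Theorem~\ref{thm-cells}.

\begin{theorem}\label{main-cells}
Consider a stable grading of a simply laced simple Lie algebra. Let
\(X\subset\PP(V^\vee)\) be a closed \(G\)-orbit of positive dimension
consisting of minimal nilpotent elements, and let \(v\in V\) be stable.
Then \(X_v\) is smooth. It has a filtration by closed subsets whose
successive differences are affine spaces, with at most one exception. The
exception is open in \(X_v\), and is a smooth fibre of the semiuniversal
deformation of a simple singularity.
\end{theorem}

The proof degenerates \(v\) to a regular nilpotent element \(e\) along a
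Kostant section. It rests on a theorem of Knop \cite{Kn}, who showed that
\(e\) cuts the adjoint variety of \(\fL\) along a hypersurface with one
simple singularity. The method of intersecting with Bruhat cells is
familiar from the study of Springer fibres, see \cite{DLP}.

The same degeneration yields an explicit sequence of flips from \(X_v\) to
a weighted hypersurface. This has the following consequence for derived
categories.

\begin{theorem}\label{main-derived}
Let \(X_v\) be as in Theorem~\ref{main-motive}. There is a smooth proper
Deligne--Mumford stack \(\cX\), birational to \(X_v\), with semiorthogonal
decompositions
\[
\Db(\cX)=\langle\Db(X_v),E_1,\ldots,E_a\rangle
=\langle\Db(C_v),E'_1,\ldots,E'_b\rangle,
\]
where the objects \(E_i\) and \(E'_j\) are exceptional.
\end{theorem}

This is weaker than the existence of a fully faithful functor
\(\Db(C_v)\to\Db(X_v)\), which we expect but do not prove.

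We give two further applications. First, the period map of the hyperplane
sections is generically injective for \(\LG(4,8)\) and \(\OG_+(8,16)\),
while it has degree \(24\) for \(G(4,8)\) and degree \(6\) for \(G(3,9)\).
Second, as noted in \cite{GLLX}, exactly five homogeneous varieties of
Picard number one have dimension equal to twice their index. They are the
first four varieties of Table~\ref{table} and the symplectic Grassmannian
\(\IG(3,8)\). We obtain the motive in this last case too, see
Corollary~\ref{cor-IG}.

In \S\ref{sec-prelim} we collect what we need on gradings, singularities,
motives and derived categories. In \S\ref{sec-versal} we describe the
hyperplane sections on the open cell of \(X\). The other cells are treated
in \S\ref{sec-cells}, where we prove Theorem~\ref{main-cells} and compute
the motive. Theorems~\ref{main-motive} and~\ref{main-derived}, together
with the applications, are proved in \S\ref{sec-applications}.

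\section{Preliminary results}\label{sec-prelim}

From now on, \(\fL\) is a simple Lie algebra of type \(A\), \(D\) or
\(E\), with adjoint group \(L\), Killing form \(\langle\,,\rangle\) and
Coxeter number \(h\). The centralizer of \(x\in\fL\) is denoted by
\(\fz(x)\).

\subsection{Stable gradings}\label{sec-gradings}

Fix a primitive \(m\)-th root of unity \(\xi\), and let \(\theta\) be the
automorphism acting by \(\xi^a\) on \(\fL_a\). Then
\(G=(L^\theta)^\circ\), and the Killing form identifies \(V^\vee\) with
\(\fL_{-1}\). A vector of \(V\) is \emph{stable} if it has a closed orbit
and a finite stabilizer. We assume throughout that the grading is
\emph{stable}, meaning that such vectors exist. We use three known facts.

\begin{enumerate}[label=\roman*)]
\item The stable vectors are the elements of \(V\) that are regular
semisimple in \(\fL\). Moreover, \(V\) contains a regular nilpotent
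element \(e\) of \(\fL\). See \cite{RLYG} and \cite[\S2]{LR}.
\item One can complete \(e\) to an \(\mathfrak{sl}_2\)-triple whose
semisimple element lies in \(\fg\) and whose third element \(f\) lies in
\(\fL_{-1}\); see \cite[\S2]{LR}.
\item The \emph{Kostant section} \(S=e+(\fz(f)\cap V)\) maps
isomorphically onto \(V\git G\); see \cite[Theorem~3.5]{Pa}.
\end{enumerate}

A stable orbit is closed and has maximal dimension, so it is a whole fibre
of \(V\to V\git G\). Hence every stable vector is \(G\)-conjugate to a
point of \(S\).

Let \(\rho:\Gm\to G\) be the cocharacter given by half the semisimple
element of the triple. We call its weights on \(\fL\) \emph{heights}. Its
centralizer in \(L\) is a maximal torus, and \(e\) has height \(1\). The
largest height is \(h-1\), and it occurs only on the line spanned by a
highest root vector \(x_0\). All heights on \(\fz(f)\) are negative.
Therefore
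\begin{equation}\label{eq-action-S}
\tau\cdot s=\tau\,\rho(\tau)^{-1}s
\end{equation}
defines an action of \(\Gm\) on \(S\) with positive weights and with fixed
point \(e\).

\subsection{The adjoint variety}

The projectivization \(X^{\mathrm{ad}}\subset\PP(\fL)\) of the minimal
nilpotent orbit is the \(L\)-orbit of \(p_0=[x_0]\). Its affine tangent
space at \([x]\) is \([\fL,x]\).

\begin{theorem}[Knop \cite{Kn}]\label{thm-knop}
The hyperplane section \(X^{\mathrm{ad}}\cap e^\perp\) has exactly one
singular point. The singularity is simple, with the same Dynkin type as
\(\fL\). The hyperplane sections defined by the elements of \(\fL\) near
\(e\) form a versal deformation of it.
\end{theorem}

Let \(X\) be a closed \(G\)-orbit of positive dimension in
\(X^{\mathrm{ad}}\cap\PP(\fL_{-1})\).

\begin{lemma}\label{lem-singular}
The only point \([x]\in X^{\mathrm{ad}}\) with \([e,x]=0\) is \(p_0\). The
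divisor \(X_e\) is smooth away from \(p_0\), and \(X_v\) is smooth for
every stable \(v\).
\end{lemma}

\begin{proof}
We have \([e,x]=0\) if and only if \(e\) is orthogonal to \([\fL,x]\),
that is, if and only if \([x]\) is a singular point of
\(X^{\mathrm{ad}}\cap e^\perp\). Since \([e,x_0]=0\), the first claim
follows from Theorem~\ref{thm-knop}.

Let \(v\in V\), and suppose that \(v^\perp\) is tangent to \(X\) at
\([x]\). Then \(\langle[x,v],\fg\rangle=\langle v,[\fg,x]\rangle=0\). As
\([x,v]\) lies in \(\fg\), on which the Killing form is non-degenerate, we
get \([x,v]=0\). For \(v=e\) this forces \([x]=p_0\). For \(v\) stable it
is impossible, because \(\fz(v)\) is a Cartan subalgebra and \(x\) is a
non-zero nilpotent element.
\end{proof}

\subsection{Weighted homogeneous singularities}

All the weights in this subsection are positive. Hence a weighted
homogeneous power series is a polynomial, and the usual local normal forms
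hold globally.

\begin{lemma}\label{lem-normal-form}
Let \(\Phi(u,b)\) be a weighted homogeneous polynomial of degree \(h\), in
variables \(u=(u_1,\ldots,u_N)\) and parameters \(b\). Assume that
\(\varphi=\Phi(\cdot,0)\) has an isolated critical point at the origin,
and that its Milnor algebra \(\CC[u]/(\partial\varphi)\) lives in degrees
smaller than \(h\).
\begin{enumerate}[label=\roman*)]
\item\label{nf-simple} The singularity of \(\varphi\) is simple.
\item\label{nf-split} If \(N=2k+2\), there are weighted homogeneous
coordinates \(x,y,z_1,z'_1,\ldots,z_k,z'_k\) in which
\(\varphi=F_0(x,y)+\sum_{i=1}^kz_iz'_i\).
\item\label{nf-versal} Let \(q_1,\ldots,q_\mu\) be weighted homogeneous
polynomials giving a basis of the Milnor algebra. After a weighted
homogeneous change of the coordinates \(u\), depending on \(b\), one has
\[
\Phi=\varphi+\textstyle\sum_{i=1}^\mu c_i(b)q_i
\]
for some weighted homogeneous polynomials \(c_i\).
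\end{enumerate}
\end{lemma}

\begin{proof}
If \(w_i\) is the weight of \(u_i\), the socle of the Milnor algebra has
degree \(\sum_i(h-2w_i)\). By \cite{Sa1}, the singularity is simple exactly
when this number is smaller than \(h\). This is \ref{nf-simple}.

In particular, the Hessian form of \(\varphi\) at the origin has corank at
most two. It pairs the weights \(w\) and \(h-w\). So, for \(N=2k+2\), it
contains \(k\) orthogonal hyperbolic planes with homogeneous bases. The
splitting lemma, whose proof is \(\Gm\)-equivariant, gives \ref{nf-split}.

For \ref{nf-versal}, suppose that \(\Phi-\varphi-\sum c_iq_i\) lies in the
ideal \((b)^j\), with \(j\ge1\) and \(c_i\in(b)\). Write it as
\(\sum c'_i(b)q_i+\sum a_l\,\partial\varphi/\partial u_l\), with \(c'_i\)
and \(a_l\) weighted homogeneous and in \((b)^j\). Replace \(u_l\) by
\(u_l-a_l\) and \(c_i\) by \(c_i+c'_i\). The new remainder lies in
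\((b)^{j+1}\). Since it has degree \(h\), it vanishes after finitely many
steps.
\end{proof}

\subsection{Chow motives}\label{sec-motives}

Call a motive \emph{of Lefschetz type} if it is a finite sum of powers of
\(\sL\). Gillet and Soul\'e \cite[Theorem~2]{GS} attach to every variety
\(Y\) a bounded complex \(\mathsf W(Y)\) of integral Chow motives, defined
up to homotopy, with the following properties. If \(Y\) is smooth and
projective, then \(\mathsf W(Y)=\sM(Y)\), placed in degree zero. One has
\(\mathsf W(Y\times Y')=\mathsf W(Y)\otimes\mathsf W(Y')\). Finally, a
closed subset \(Z\subset Y\) gives a distinguished triangle
\[
\mathsf W(Y\setminus Z)\to\mathsf W(Y)\to\mathsf W(Z)\to
\mathsf W(Y\setminus Z)[1].
\]
We will combine this with a cancellation lemma.

\begin{lemma}\label{lem-cancel}
Let \(C\) be a smooth projective curve of genus \(g\), let
\(\sN=\sM^1(C)\otimes\sL^k\), and let \(\sT\) be of Lefschetz type. A
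direct summand of \(\sN\oplus\sT\) whose odd cohomology has rank \(2g\) is
isomorphic to \(\sN\oplus\sT'\), with \(\sT'\) of Lefschetz type.
\end{lemma}

\begin{proof}
We have \(\End(\sN)=\End(J(C))\), while \(\End(\sT)\) is a product of
matrix rings over \(\ZZ\). Both rings act faithfully on cohomology. The
cohomology of \(\sN\) is odd and that of \(\sT\) is even, so every
composition \(\sN\to\sT\to\sN\) or \(\sT\to\sN\to\sT\) is zero. Therefore
the off-diagonal elements of \(\End(\sN\oplus\sT)\) form an ideal of square
zero, and each idempotent is conjugate to its diagonal part
\((\pi_\sN,\pi_\sT)\). The assumption on the rank gives
\(\pi_\sN=\mathrm{id}\), and the image of \(\pi_\sT\) is of Lefschetz type.
\end{proof}

\subsection{Semiorthogonal decompositions}\label{sec-sod}

\begin{definition}
For smooth proper triangulated categories, we write
\(\mathcal D\prec\mathcal D'\) if there is a semiorthogonal decomposition
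\(\mathcal D'=\langle\mathcal D,E_1,\ldots,E_a\rangle\), with \(a\ge0\) and
all the \(E_i\) exceptional.
\end{definition}

The relation is transitive. By mutation, the position of \(\mathcal D\) in
the decomposition does not matter. We use the following results.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D-wall} \emph{Wall crossing} \cite{BFK,HL}. Let \(Z\) be the
semistable locus of a linearized \(\Gm\)-action on a variety which is
projective over an affine one. Assume that \(Z\) is smooth, that it has
finitely many fixed points, and that the tangent weights have the same sum
\(\nu\) at all of them. Let \(Z_+\), respectively \(Z_-\), be the set of
points without a limit in \(Z\) for \(\tau\to0\), respectively for
\(\tau\to\infty\). Then \(\Db([Z_+/\Gm])\prec\Db([Z_-/\Gm])\) if
\(\nu\ge0\), and the reverse relation holds if \(\nu\le0\).
\item\label{D-orlov} \emph{Orlov's theorem} \cite{Or3}. Let \(P\) be a
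weighted homogeneous polynomial with an isolated singularity, let
\(\mathcal Z=[(\{P=0\}\setminus0)/\Gm]\), and let \(\mathrm{MF}(P)\) be the
category of graded matrix factorizations. Let \(a(P)\) be the sum of the
weights minus \(\deg P\). Then \(\mathrm{MF}(P)\prec\Db(\mathcal Z)\) if
\(a(P)\ge0\), and the reverse relation holds if \(a(P)\le0\).
\item\label{D-knorrer} \emph{Kn\"orrer periodicity} \cite{Kno}, in its
graded form. If \(z,z'\) are new variables whose weights add up to
\(\deg P\), then \(\mathrm{MF}(P+zz')\simeq\mathrm{MF}(P)\).
\item\label{D-root} If \(\cC\) is a smooth proper orbifold curve with
trivial generic stabilizer and coarse space \(C\), then
\(\Db(C)\prec\Db(\cC)\); see \cite{IU}.
\end{enumerate}

\section{The Kostant section as a versal deformation}\label{sec-versal}

In this section we assume that \(x_0\in\fL_{-1}\) and take \(X=G\cdot p_0\).
This orbit is closed, because \(p_0\) is fixed by the Borel subgroup of
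\(G\) defined by \(\rho\).

Let \(\fn\subset\fL\) be the sum of the negative eigenspaces of the highest
coroot. The map \(u\mapsto[\exp(u)x_0]\) identifies \(\fn\) with the open
Bruhat cell of \(X^{\mathrm{ad}}\). The automorphism \(\theta\) preserves
heights, so it fixes the highest coroot and preserves \(\fn\). It follows
that the same map identifies \(\fn_0=\fn\cap\fg\) with the open cell
\(X^\circ\) of \(X\). For \(u\in\fn\) and \(w\in\fL\), set
\[
\Phi_w(u)=\langle w,\exp(u)x_0\rangle .
\]
Thus \(X_s\cap X^\circ\) is the zero locus of \(\Phi_s|_{\fn_0}\). Let
\(\Gm\) act on \(\fn\) by \(\tau\cdot u=\rho(\tau)^{-1}u\). This action has
positive weights. If \(w\) has height \(j\), then \(\Phi_w\) is weighted
homogeneous of degree \(h-1+j\). With the action \eqref{eq-action-S}, the
polynomial \(\Phi_s(u)\) is therefore weighted homogeneous of degree \(h\)
on \(\fn\times S\).

Let \(\bA\) and \(\bA_0\) be the Milnor algebras of \(\Phi_e\) and of
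\(\Phi_e|_{\fn_0}\).

\begin{proposition}\label{prop-versal}
With the notation above:
\begin{enumerate}[label=\roman*)]
\item\label{v-quotient} The algebra \(\bA_0\) is the quotient of \(\bA\) by
the ideal generated by the eigenvectors of \(\theta\) with eigenvalue
different from \(1\).
\item\label{v-ks} The map \(w\mapsto\Phi_w\) induces surjections
\(\fz(f)\to\bA\) and \(\fz(f)\cap V\to\bA_0\).
\item\label{v-simple} The section \(X_e\) has a simple singularity at
\(p_0\), and \((X_s)_{s\in S}\) is a versal deformation of it.
\end{enumerate}
\end{proposition}

\begin{proof}
Since \(\theta x_0=\xi^{-1}x_0\), for \(w\in\fL_a\) we have
\begin{equation}\label{eq-theta}
\Phi_w(\theta u)=\xi^{1-a}\Phi_w(u).
\end{equation}
In particular \(\Phi_e\) is \(\theta\)-invariant. So its derivatives in the
directions of \(\fn\cap\fL_a\), for \(a\ne0\), vanish on \(\fn_0\). Hence
the Jacobian ideal of \(\Phi_e\) restricts to that of
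\(\Phi_e|_{\fn_0}\). The ideal of \(\fn_0\) in \(\CC[\fn]\) is generated by
the eigenvectors with eigenvalue different from \(1\), and
\ref{v-quotient} follows.

By Theorem~\ref{thm-knop} and homogeneity, the origin is the only critical
point of \(\Phi_e\). By Euler's formula, \(\bA\) is the space of first
order deformations of the singularity. The Kodaira--Spencer map
\(\fL\to\bA\) is \(w\mapsto\Phi_w\), and it is surjective by
Theorem~\ref{thm-knop}. It vanishes on \([\fL,e]\), since moving \(e\) in
its orbit gives a trivial deformation. As \(\fL=[\fL,e]\oplus\fz(f)\), the
map \(\fz(f)\to\bA\) is onto. Now \(\fz(f)\) is \(\theta\)-stable, and by
\eqref{eq-theta} its components of degree \(a\ne1\) map to zero in
\(\bA_0\). This proves \ref{v-ks}.

The heights on \(\fz(f)\) are negative. So \(\bA_0\) is finite-dimensional
and lives in degrees smaller than \(h\). By
Lemma~\ref{lem-normal-form}, the singularity of \(\Phi_e|_{\fn_0}\) is
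simple. Versality is the second surjection in \ref{v-ks}.
\end{proof}

Lemma~\ref{lem-normal-form} now describes the whole affine part of \(X_s\),
and not only its germ at \(p_0\).

\begin{corollary}\label{cor-open-cell}
For every \(s\in S\), the variety \(X_s\cap X^\circ\) is a fibre of the
semiuniversal deformation of the simple singularity
\(\Phi_e|_{\fn_0}=0\). If \(\dim X=2k+2\), its equation in suitable
weighted homogeneous coordinates is
\begin{equation}\label{eq-normal-form}
F_s(x,y)+z_1z'_1+\cdots+z_kz'_k=0,
\qquad
F_s=F_0+\sum_{i=1}^\mu c_i(s)q_i .
\end{equation}
Here \(q_1,\ldots,q_\mu\) is a monomial basis of
\(\CC[x,y]/(\partial F_0)\simeq\bA_0\), and \(c:S\to\AA^\mu\) is a
\(\Gm\)-equivariant map whose differential at \(e\) is surjective.
\end{corollary}

\begin{definition}\label{def-curve}
Assume that \(\dim X\) is even. Let \(v\) be stable, and let \(s\) be the
point of \(S\) in its orbit. We denote by \(C_v^\circ\) the plane curve
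\(F_s=0\), and by \(C_v\) its smooth completion.
\end{definition}

The curve \(C_v^\circ\) is smooth by Lemma~\ref{lem-singular}. It is a
Milnor fibre of \(F_0\), hence connected. The curves \(C_s\) form a smooth
projective family over the stable locus of \(S\), because \(F_s\) and
\(F_0\) have the same part of top weight.

\section{Cells and motives}\label{sec-cells}

\subsection{The cell decomposition}

We return to an arbitrary closed \(G\)-orbit \(X\) of positive dimension in
\(X^{\mathrm{ad}}\cap\PP(\fL_{-1})\). The cocharacter \(\rho\) is regular in
\(G\), so it has finitely many fixed points \(p=[x_p]\) in \(X\). Let
\(j(p)\) be the height of \(x_p\). Let \(\fn_p\) be the sum of the root
spaces of \(\fg\) of negative height that do not kill \(x_p\). The Bruhat
decomposition reads
\[
X=\bigsqcup_pX^p,\qquad
X^p=\{[\exp(u)x_p]\mid u\in\fn_p\}\simeq\fn_p .
\]
If \(p_0\in X\), then \(X^{p_0}=X^\circ\).

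\begin{theorem}\label{thm-cells}
Let \(s\in S\) and let \(p\ne p_0\) be a fixed point in \(X\). Then
\(X_s\cap X^p\) is either empty or isomorphic to an affine space.
\end{theorem}

\begin{proof}
The intersection is defined by
\(\varphi(u,s)=\langle s,\exp(u)x_p\rangle\). As in \S\ref{sec-versal},
\(\Gm\) acts on \(\fn_p\times S\) with positive weights, and \(\varphi\) is
weighted homogeneous of degree \(d=j(p)+1\). If \(d\le0\), then \(\varphi\)
is constant. So the intersection is empty or is the whole cell.

Assume \(d>0\). The linear part of \(\varphi(\cdot,e)\) is the restriction
to \(\fn_p\) of the linear form
\[
\lambda(u)=\langle e,[u,x_p]\rangle=\langle[x_p,e],u\rangle,
\qquad u\in\fg .
\]
By Lemma~\ref{lem-singular}, the element \([x_p,e]\in\fg\) is non-zero, and
its height is \(d\). So \(\lambda\) is non-zero on some root space of
\(\fg\) of height \(-d\). This root space does not kill \(x_p\), hence it
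lies in \(\fn_p\). Let \(u_1\) be the corresponding coordinate. It has
weight \(d\), so the only monomial of degree \(d\) that involves \(u_1\) is
\(u_1\) itself. Thus
\[
\varphi=\kappa u_1+\psi(u_2,u_3,\ldots;s),\qquad\kappa\in\CC^\times,
\]
and \(X_s\cap X^p\) is the graph of a polynomial function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-cells}]
Smoothness is part of Lemma~\ref{lem-singular}. We may assume that \(v\)
lies in \(S\). Order the Bruhat cells by dimension, and intersect the
resulting closed filtration of \(X\) with \(X_v\). The pieces are described
by Theorem~\ref{thm-cells} and, if \(p_0\in X\), by
Corollary~\ref{cor-open-cell}.
\end{proof}

\subsection{The Chow motive and the intermediate Jacobian}

\begin{theorem}\label{thm-motive}
Assume that \(x_0\in\fL_{-1}\) and that \(X=G\cdot p_0\) has dimension
\(2k+2\). For every stable \(v\), the isomorphism \eqref{eq-motive} holds,
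and \(J(X_v)\simeq J(C_v)\) as principally polarized abelian varieties.
\end{theorem}

\begin{proof}
We may assume that \(v=s\in S\). We first refine the decomposition of
\(X_s\) on the open piece \eqref{eq-normal-form}. On the locus where
\(z_1=\cdots=z_{i-1}=0\) and \(z_i\ne0\), the equation can be solved for
\(z'_i\). So this locus is the product of \(\Gm\) with an affine space. The
remaining locus, where all the \(z_i\) vanish, is
\(C_s^\circ\times\AA^k\). Hence \(X_s\) has a closed filtration with one
piece isomorphic to \(C_s^\circ\times\AA^k\), all the others being of the
form \(\AA^d\) or \(\Gm\times\AA^d\).

Set \(\sN=\sM^1(C_s)\otimes\sL^k\). The complexes \(\mathsf W(\AA^d)\) and
\(\mathsf W(\Gm\times\AA^d)\) have terms of Lefschetz type. We also have
\[
\mathsf W(C_s^\circ\times\AA^k)=
\bigl[\sM(C_s)\to\sM(C_s\setminus C_s^\circ)\bigr]\otimes\sL^k,
\]
in degrees \(0\) and \(1\). Taking successive cones, we see that
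\(\sM(X_s)\) is homotopy equivalent to a bounded complex \(\mathsf K\) with
\(\mathsf K^0=\sN\oplus\sT\), where \(\sT\) and all the other terms are of
Lefschetz type. Since \(\sM(X_s)\) is concentrated in degree zero, it is a
direct summand of \(\mathsf K^0\). Applying odd cohomology to the homotopy
equivalence shows that \(X_s\) and \(\sN\) have the same odd cohomology.
Lemma~\ref{lem-cancel} gives \(\sM(X_s)\simeq\sN\oplus\sT'\), with \(\sT'\)
of Lefschetz type. The multiplicities in \(\sT'\) are the even Betti
numbers of \(X_s\). They are given by the Lefschetz hyperplane theorem and
Poincar\'e duality. This proves \eqref{eq-motive}.

Passing to integral Hodge structures, we get
\(H^{2k+1}(X_v,\ZZ)\simeq H^1(C_v,\ZZ)(-k)\). So \(J(X_v)\) is an abelian
variety isomorphic to \(J(C_v)\), and the intersection form gives it a
principal polarization. It remains to compare the polarizations. Since
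\(X\) has no odd cohomology, \(H^{2k+1}(X_v,\mathbb Q)\) consists of
vanishing cycles. By \cite[Th\'eor\`eme~5.10]{De}, the monodromy group is
Zariski dense in the symplectic group. For very general \(v\), a subgroup
of finite index of the monodromy group fixes the N\'eron--Severi group of
\(J(X_v)\), which therefore has rank at most one. So \(J(X_v)\) has only one
principal polarization. The period maps of \((X_s)\) and \((C_s)\) thus
agree on a dense subset of the stable locus of \(S\). By continuity they
agree on all of it.
\end{proof}

\begin{corollary}\label{cor-chow}
In the setting of Theorem~\ref{thm-motive}, the cycle map
\(\mathrm{CH}^i(X_v)\to H^{2i}(X_v,\ZZ)\) is surjective for all \(i\) and
bijective for \(i\ne k+1\). For \(i=k+1\), the Abel--Jacobi map identifies
its kernel with \(J(C_v)\).
\end{corollary}

\begin{proof}
Cycle maps and Abel--Jacobi maps commute with correspondences. So it is
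enough to check the statement on each summand of \eqref{eq-motive}. It is
clear for the powers of \(\sL\), and for \(\sM^1(C_v)\otimes\sL^k\) it is
the Abel--Jacobi theorem.
\end{proof}

\section{Applications to the exceptional gradings}\label{sec-applications}

We now take the grading from Table~\ref{table}. These gradings are stable,
\(G\) is semisimple and \(V\) is irreducible. The group \(W\) is,
respectively, \(W(E_6)\), \(W(E_7)\), \(W(E_8)\), \(G_{32}\) and
\(G_{16}\); see \cite[\S6.4]{BFM}.

\subsection{The curves and the polar discriminant}

\begin{proposition}\label{prop-exceptional}
For each row of Table~\ref{table}:
\begin{enumerate}[label=\roman*)]
\item\label{e-orbit} One has \(x_0\in\fL_{-1}\), and \(G\cdot p_0\) is the
variety \(X\) of the table.
\item\label{e-curve} In \eqref{eq-normal-form}, one can take for \(F_0\) the
polynomial of the table, and \(c:S\to\AA^\mu\) is an isomorphism.
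\item\label{e-smooth} For \(v\in V\setminus0\), the section \(X_v\) is
smooth if and only if \(\Delta(v)\ne0\), if and only if \(v\) is stable.
\end{enumerate}
\end{proposition}

\begin{proof}
The algebra \(\bA\) is the Milnor algebra of type \(E_r\), where \(r\) is
the rank of \(\fL\). So the surjection \(\fz(f)\to\bA\) is bijective, and
the degrees of \(\bA\) are \(h-d_1,\ldots,h-d_r\), where the \(d_i\) are
the degrees of the basic invariants of \(\fL\). The two generators of
\(\bA\) therefore have degrees \((3,4)\), \((4,6)\) and \((6,10)\), for
\(r=6,7,8\).

Suppose \(m=2\). Then \(\dim S=r\), so \(\fz(f)\subset V\). The lowest root
vector belongs to \(\fz(f)\) and pairs non-trivially with the
\(\theta\)-eigenvector \(x_0\). Hence \(x_0\in\fL_{-1}\). By
\eqref{eq-theta} and Proposition~\ref{prop-versal}, \(\theta\) acts
trivially on \(\bA\), and \(\bA_0=\bA\).

Suppose that \(\fL=\fe_8\) and \(m\in\{3,5\}\). The automorphism
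\(\theta\rho(\xi)^{-1}\) is inner and fixes a principal
\(\mathfrak{sl}_2\)-triple, so it is trivial. Since \(m\) divides \(h=30\),
we get \(x_0\in\fL_{-1}\). Moreover, \(\bA_0\) is the quotient of \(\bA\) by
the elements whose degree is not divisible by \(m\). It is
\(\CC[x]/(x^4)\) with \(\deg x=6\) for \(m=3\), and \(\CC[x]/(x^2)\) with
\(\deg x=10\) for \(m=5\). In these two cases the Hessian of \(F_0\) has
rank one, so the second variable \(y\) has weight \(h/2=15\).

As \(V\) is irreducible, \(\PP(V^\vee)\) has only one closed orbit, and
\ref{e-orbit} follows. In the five rows, the weights of \(x,y\) and the
degree of \(F_0\) are
\[
(3,4;12),\quad(4,6;18),\quad(6,10;30),\quad(6,15;30),\quad(10,15;30).
\]
In each case the only monomials of the right degree are the two shown in
the table. Both occur in \(F_0\), since its singularity is isolated, and we
rescale \(x\) and \(y\) to make their coefficients \(1\). The Milnor numbers
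\(6,7,8,4,2\) equal \(\dim S\). Hence \(c\) is an equivariant map of
positively graded affine spaces with invertible differential at the origin.
It is an isomorphism, which proves \ref{e-curve}.

The reflecting hyperplanes of \(W\) are the intersections of \(\fh\) with
the root hyperplanes of \(\fL\); see \cite{LS,RLYG}. So \(D\) is the set of
vectors that are not regular semisimple, that is, not stable. These
hyperplanes form a single \(W\)-orbit, and \(G\) is connected and has no
non-trivial characters. Hence \(D\) is irreducible. By
Lemma~\ref{lem-singular}, the cone over the dual variety of \(X\) is
contained in \(D\). The action map \(G\times S\to V\) is smooth at
\((1,e)\), because \(V=[\fg,e]\oplus(\fz(f)\cap V)\). By \ref{e-curve}, the
preimage of this cone contains a divisor through \((1,e)\). So the cone is
a hypersurface and equals \(D\). This proves \ref{e-smooth}.
\end{proof}

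\begin{proof}[Proof of Theorem~\ref{main-motive}]
By Proposition~\ref{prop-exceptional}, every smooth hyperplane section is
defined by a stable vector, and Theorem~\ref{thm-motive} applies with
\(2k+2=2\iota\).
\end{proof}

\begin{remark}
Near \(e\), the divisor \(D\) is thus a product of a smooth germ with the
discriminant of a simple singularity of type \(E_6\), \(E_7\), \(E_8\),
\(A_4\) or \(A_2\). So the free divisors of \cite{BFM} are, at this point,
Saito's original examples \cite{Sa2}, and the deformation that produces
them is the family of hyperplane sections of \(X\).
\end{remark}

\begin{remark}\label{rmk-same-curve}
The curves of \cite{Th} and \cite[Table~1]{LR} also form a weighted
homogeneous semiuniversal deformation of \(F_0\) over \(\fh/W\), smooth over
the stable locus. So their family and ours differ by a graded automorphism
of \(\fh/W\) that preserves the branch divisor. Outside a subset of
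codimension two, \(\fh\) is the universal cover of the orbifold \(\fh/W\).
Hence the automorphism lifts to a graded, and therefore linear, automorphism
of \(\fh\) that normalizes \(W\). For our five groups the normalizer is
\(\CC^\times W\), see \cite[\S3]{BMM}. So the automorphism is given by the
\(\Gm\)-action, and both constructions attach the same curve to \(v\).
\end{remark}

\subsection{Flips and derived categories}

\begin{proof}[Proof of Theorem~\ref{main-derived}]
We may assume that \(v=s\) is a stable point of \(S\). Put \(s(t)=t\cdot s\)
for the action \eqref{eq-action-S}, so that \(s(0)=e\). Consider
\[
\cY=\{([x],t)\in X\times\AA^1\mid\langle s(t),x\rangle=0\},
\qquad
\tau\cdot([x],t)=([\rho(\tau)^{-1}x],\tau t).
\]
By Lemma~\ref{lem-singular}, the variety \(\cY\) is smooth away from
\((p_0,0)\). Its fixed points are the points \((p,0)\) with \(p\in X_e\)
fixed by \(\rho\).

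For a point \(([x],t)\), let \(j^+\) be the largest height that occurs in
\(x\). Let \(j^-\) be the smallest one if \(t=0\), and set \(j^-=-\infty\)
if \(t\ne0\). Twisting the linearization of \(\cO_X(1)\) by a rational
character \(\gamma\) gives the semistable locus
\[
\cY^\gamma=\{j^-\le\gamma\le j^+\}.
\]
It is smooth for \(\gamma<h-1\). If moreover \(\gamma\notin\ZZ\), it has no
fixed points. Then \(\cX_\gamma=[\cY^\gamma/\Gm]\) is a smooth
Deligne--Mumford stack. It is proper, since \(\cY\) is projective over
\(\AA^1\) and \(\AA^1\git\Gm\) is a point. All these stacks are birational.
For \(\gamma\ll0\) we have \(\cY^\gamma=\{t\ne0\}\), so that
\(\cX_\gamma=X_s\).

Let \(j<h-1\) be an integer. We apply \ref{D-wall} to \(Z=\cY^j\), for which
\(Z_\pm=\cY^{j\pm1/2}\). A fixed point \((p,0)\) of \(Z\) satisfies
\(j(p)=j\). The isomorphism \(\omega_X^{-1}\simeq\cO_X(\iota)\) is
\(G\)-equivariant, because \(G\) is semisimple. So the weights of \(T_pX\)
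add up to \(\iota j\). The coordinate \(t\) has weight \(1\), and the local
equation of \(\cY\) has weight \(j+1\). Therefore
\[
\nu=\iota j+1-(j+1)=kj .
\]
This has the sign of \(j\). Setting \(\cX=\cX_{1/2}\), we obtain
\begin{equation}\label{eq-roof}
\Db(X_s)\prec\Db(\cX)
\qquad\text{and}\qquad
\Db(\cX_{h-3/2})\prec\Db(\cX).
\end{equation}

It remains to describe \(\cX_{h-3/2}\). The condition \(j^+=h-1\) means that
\([x]\in X^\circ\). So, by \eqref{eq-normal-form}, \(\cY^{h-3/2}\) is the
complement of the origin in the affine hypersurface defined by
\[
P=F_{s(t)}(x,y)+z_1z'_1+\cdots+z_kz'_k .
\]
The polynomial \(Q=F_{s(t)}(x,y)\), in the variables \(x,y,t\), has an
isolated singularity, and so does \(P\). The associated stack
\(\cC=[(\{Q=0\}\setminus0)/\Gm]\) is a smooth proper orbifold curve. Its
dense open subset \(\{t\ne0\}\) is \(C_s^\circ\), so its coarse space is
\(C_s\). The computation of \(\nu\), applied at \(p_0\), gives
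\[
a(P)=k(h-1)>0,\qquad a(Q)=a(P)-kh=-k<0 .
\]
By \ref{D-orlov}, \ref{D-knorrer} and \ref{D-root}, we get
\[
\Db(C_s)\prec\Db(\cC)\prec\mathrm{MF}(Q)\simeq\mathrm{MF}(P)
\prec\Db(\cX_{h-3/2}).
\]
Together with \eqref{eq-roof}, this proves the theorem.
\end{proof}

\subsection{Exceptional examples and their period maps}

Let \(\cM=(V\setminus D)/(G\times\Gm)\) be the GIT moduli space of smooth
hyperplane sections, and let \(\wp:\cM\to\cA_g\) send \(v\) to \(J(X_v)\).
By Proposition~\ref{prop-exceptional}, \(\cM\) is the set of \(\Gm\)-orbits
of smooth fibres in the semiuniversal deformation of \(F_0\). These orbits
correspond bijectively to the isomorphism classes of pointed curves
\((C,\infty)\) of the kinds listed below; see \cite[\S13]{Pi} and, for type
\(E_7\), \cite{Lo}. By Theorem~\ref{main-motive} and the Torelli theorem for
curves, a fibre of \(\wp\) is the set of possible points \(\infty\) on a
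fixed curve \(C\), up to automorphisms of \(C\).

\subsubsection{The Lagrangian Grassmannian \(\LG(4,8)\)}
Here \(X_v\) has dimension \(9\), and \eqref{eq-motive} has \(14\) Lefschetz
summands. The curve is a plane quartic and \(\infty\) is a hyperflex, so
\(\dim\cM=5\). A smooth quartic with two hyperflexes can be written as
\(xy\,q(x,y,z)=z^4\), with \(q\) a quadratic form. Such curves depend on
four moduli. Hence \(\wp\) is generically injective, and the closure of its
image is a divisor in \(\cA_3\).

\subsubsection{The Grassmannian \(G(4,8)\)}
Now \(X_v\) has dimension \(15\), and there are \(62\) Lefschetz summands.
The curve is a plane quartic and \(\infty\) is an ordinary flex. A general
quartic has \(24\) flexes and no non-trivial automorphism. So
\(\wp:\cM\to\cA_3\) is dominant of degree \(24\).

\subsubsection{The spinor variety \(\OG_+(8,16)\)}
In this case \(X_v\) has dimension \(27\), and there are \(120\) Lefschetz
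summands. The curve has genus \(4\) and equation
\[
y^3+a(x)y+x^5+b(x)=0,\qquad\deg a,\ \deg b\le3 .
\]
The point \(\infty\) has Weierstrass semigroup \(\langle3,5\rangle\). Since
\(6\infty\) is a canonical divisor, \(|3\infty|\) is the only pencil of
degree \(3\) on the curve. A second point with the same semigroup would be a
total ramification point of \(x\). There is no such point when \(a\) and
\(x^5+b\) are coprime. Hence \(\wp\) is generically injective, with image of
dimension \(7\) in \(\cA_4\).

\subsubsection{The Grassmannian \(G(3,9)\)}
Here \(X_v\) has dimension \(17\), and there are \(76\) Lefschetz summands.
The curve has genus \(2\) and \(\infty\) is a Weierstrass point. So
\(\wp:\cM\to\cA_2\) is dominant of degree \(6\).

\subsubsection{The symplectic Grassmannian \(\IG(3,8)\)}
This variety is not in Table~\ref{table}. It is linked to \(G(3,9)\) by the
projection construction of Bernardara, Fatighenti and Manivel \cite{BeFM},
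which was lifted to motives in \cite{La2}.

\begin{corollary}\label{cor-IG}
Let \(Y\) be a smooth hyperplane section of \(\IG(3,8)\). There is a curve
\(C\) of genus \(2\) such that \(\sM(Y)\) is the sum of
\(\sM^1(C)\otimes\sL^5\) and a motive of Lefschetz type.
\end{corollary}

\begin{proof}
Let \(\omega\) be the symplectic form on \(V_8\), and let
\(\alpha\in\wedge^3V_8^\vee\) define \(Y\). Put \(V_9=V_8\oplus\CC w\) and
\(v=\alpha+\omega\wedge w^\vee\). The variety of pairs \((U',U)\), with
\(U\in G(3,V_8)\) and \(U'\) a hyperplane of \(U\oplus\CC w\), is the blow-up
of \(G(3,V_9)\) along \(\{U'\ni w\}\simeq G(2,8)\). Let \(\widetilde X_v\)
be the preimage of \(X_v\) in it.

Over \(G(3,V_8)\), the divisor \(\widetilde X_v\) is the relative hyperplane
defined by the section \((\alpha|_U,\omega|_U)\) of a vector bundle of rank
\(4\). The zero locus of this section is \(Y\), which is smooth of
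codimension \(4\). So \(\widetilde X_v\) is smooth. By the Cayley trick for
integral motives \cite{Ji}, \(\sM(\widetilde X_v)\) is the sum of
\(\sM(Y)\otimes\sL^3\) and three twists of \(\sM(G(3,8))\).

On the other hand, \(X_v\) cuts the centre \(G(2,8)\) along the smooth
divisor \(\IG(2,8)\). Hence \(X_v\) is smooth everywhere, and
\(\widetilde X_v\) is its blow-up along \(\IG(2,8)\). By
Theorem~\ref{main-motive}, \(\sM(\widetilde X_v)\) is the sum of
\(\sM^1(C_v)\otimes\sL^8\) and a motive of Lefschetz type. We conclude by
applying Lemma~\ref{lem-cancel} to the summand \(\sM(Y)\otimes\sL^3\).
\end{proof}

\end{document}
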